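\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\TSS}{\textsc{TSS}\xspace}
\newcommand{\OTSS}{\textsc{2OTSS}\xspace}
\newcommand{\fin}{\mathcal{T}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\FPT}{\textsf{FPT}\xspace}
\newcommand{\Wh}{\textsf{W[1]}-hard\xspace}
\newcommand{\Oh}[1]{{\mathcal{O}(#1)}}
\newcommand{\DP}{\operatorname{DP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\begin{frontmatter}
\title{Balancing Two Opinions with Arbitrary Thresholds:\\ The Limits of Tractability in Sparse Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \textsc{2-Opinion Target Set Selection}, two opinions spread through a social network by a threshold rule. We may add a limited number of seeds so that, within a given number of rounds, the process stops with every agent holding both opinions or none. Knop, Schierreich, and Such\'y proved that the problem is \FPT for the treewidth, the number of rounds, and the maximum threshold combined, and for the vertex integrity alone. We give one algorithm that contains both results. It admits agents with arbitrarily large thresholds, provided that they have few neighbors in each branch of the tree decomposition. In particular, the problem is \FPT for the tree-partition width and the number of rounds, with no assumption on thresholds, and the classical \textsc{Target Set Selection} is \FPT for the tree-partition width alone.

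We then determine how far such results can go. Consider any graph parameter that stays bounded under topological minors and under replacing vertices by cliques of bounded size. For each of the eight ways of adding the number of rounds, the maximum threshold, and the budget to it, we decide whether the problem is \FPT or \Wh. We also lower the dependence on the vertex cover number~$k$ from $2^{\Oh{k^2}}$ to $2^{\Oh{k\log k}}$, which answers a question of Knop, Schierreich, and Such\'y.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Threshold models describe how an opinion travels through a social network: an agent adopts it once enough of her neighbors have done so~\cite{DR01,KKT03}. In \textsc{Target Set Selection} (\TSS), we are given a graph, a threshold $f(v)$ for each vertex, and a budget~$B$. We ask for at most $B$ seeds from which the opinion eventually reaches everybody. Knop, Schierreich, and Such\'y~\cite{KSS} introduced a version with two opinions, in which the aim is that nobody is left with only one side of a debate.

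\paragraph{The Model}
An instance of \textsc{2-Opinion Target Set Selection} (\OTSS) consists of a graph $G=(V,E)$ with $n$ vertices, called \emph{agents}, seed sets $S_a,S_b\subseteq V$, thresholds $f_1,f_2\colon V\to\N$, a number of rounds $\fin\ge1$, and a budget~$B$. Given additional seeds $T_a,T_b\subseteq V$, the set of agents holding opinion $c\in\{a,b\}$ is initially $P^0_c=S_c\cup T_c$. Opinions are never lost, and an agent $v\notin P_c^i$ joins $P_c^{i+1}$ exactly if
\[
|N(v)\cap P_c^i|\ \ge\
\begin{cases}
f_1(v)&\text{when } v\notin P_a^i\cup P_b^i,\\
f_2(v)&\text{otherwise.}
\end{cases}
\]
The question is whether some $T_a,T_b$ with $|T_a|+|T_b|\le B$ give $P_a^{\fin}=P_b^{\fin}=P_a^{\fin+1}=P_b^{\fin+1}$. We write $\fmax$ for the largest threshold.

\medskip
On graphs of treewidth $w$, the problem can be solved in time $(\fin\fmax+1)^{\Oh{w}}n$~\cite[Theorem~4]{KSS}. It follows that it is \FPT for the treedepth and $\fmax$. For arbitrary thresholds, tractability was known only up to the vertex integrity~\cite[Theorem~3]{KSS}, and neither $\fin$ nor $\fmax$ can be removed from the treewidth theorem in general~\cite[Theorems~6 and~7]{KSS}. However, a bound on $\fmax$ is a strong assumption, since even majority thresholds are large at the hubs of a network. We ask on exactly which networks each assumption can be dropped.

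\subsection{Our Contribution}

Our first result strengthens the treewidth theorem. Fix a number $L$, and call an agent \emph{heavy} if one of her thresholds exceeds~$L$. A rooted tree decomposition has \emph{load} at most $L$ if, for every edge of the tree, each heavy agent in the corresponding separator has at most $L$ neighbors below that separator. Given such a decomposition of width $w$ with at most $h$ heavy agents per bag, we solve \OTSS in time
\[
(\fin L+1)^{\Oh{w}}\cdot(wL+1)^{\Oh{h^2}}\cdot n^{\Oh{1}}
\]
(Theorem~\ref{thm:load}). For $L=\fmax$ there are no heavy agents, and we recover the parameter dependence of~\cite{KSS}. In general, the thresholds do not enter the bound.

It follows that \OTSS is \FPT for the tree-partition width and $\fin$, and that \TSS is \FPT for the tree-partition width alone (Corollary~\ref{cor:tpw}). For the vertex integrity and the $3$-path vertex cover number, the factors $k^{\Oh{k^8}}$ and $k^{\Oh{k^3}}$ of~\cite{KSS} both drop to $k^{\Oh{k^2}}$ (Corollary~\ref{cor:vi}). For the vertex cover number we obtain $2^{\Oh{k\log k}}$ (Theorem~\ref{thm:vc}), which matches the bound for \TSS~\cite{BMP22}. Whether this is possible was asked in~\cite[Section~4.1]{KSS}.

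Our second result shows where tractability ends. Call a graph parameter \emph{robust} if it stays bounded when we take topological minors and when we replace vertices by cliques of bounded size. Treewidth, pathwidth, treedepth, vertex integrity, cutwidth, maximum degree, and tree-partition width are robust, and so are their sums. For every robust parameter $p$ and every subset of $\{\fin,\fmax,B\}$, we decide whether \OTSS is \FPT or \Wh (Theorem~\ref{thm:class} and Table~\ref{tab:class}). For instance, $\fmax$ can be deleted from the treewidth theorem exactly when $p$ bounds the tree-partition width.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Added to $p$ & \FPT if and only if $p$ bounds & Obstructions\\
\midrule
nothing, or $B$ & treedepth and tree-partition width & paths, thick stars\\
$\fmax$, or $\fmax+B$ & treedepth & paths\\
$\fin$ & tree-partition width & walls, fans, thick paths, thick stars\\
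$\fin+\fmax$ & treewidth & walls\\
$\fin+B$ & thick-star number & thick stars\\
$\fin+\fmax+B$ & Haj\'os number & cliques\\
\bottomrule
\end{tabular}
\caption{The complexity of \OTSS for a robust parameter $p$, assuming $\FPT\ne\textsf{W[1]}$. The terms are defined in Section~\ref{sec:prelim}. The algorithms in rows 1, 3, and 5 are new. Those in rows 2 and 4 are from~\cite{KSS}, and row 6 follows directly from first-order model checking.}
\label{tab:class}
\end{table}

Robustness is used only for hardness. Our lower bounds do not rely on the Exponential-Time Hypothesis, whose refutation has recently been announced; see~\cite{Kundu26}.

\subsection{Related Work}

\paragraph{Target Set Selection}
Ben-Zwi et al.~\cite{BHLN11} solved \TSS in time $n^{\Oh{w}}$ by ordering the vertices of each bag, and proved it \Wh for the treewidth. It is \FPT for the vertex cover number, the feedback edge number, and the bandwidth~\cite{NNUW13,CNNW14}, and for the vertex integrity~\cite{KSS}. Each of these four parameters bounds the tree-partition width, so Corollary~\ref{cor:tpw} is a common generalization. To our knowledge, it is new also for \TSS. Ren and Bodlaender~\cite{RB26} recently proved that \TSS is \FPT on outer $k$-planar graphs; this parameter is not robust. The version with a bounded number of rounds was studied in~\cite{CCGMV14}.

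\paragraph{Techniques}
Tree-partitions go back to Seese~\cite{Seese85}, and their obstructions were found by Ding and Oporowski~\cite{DO96}. Solving an integer program at every node of a tree-partition is an idea of Bodlaender, Cornelissen, and van der Wegen~\cite{BCW22}, who used it for flow, orientation, and capacitated problems. Our integer programs are combinatorial $n$-fold programs~\cite{KKM20}, and we solve them by adapting the proximity argument of Eisenbrand and Weismantel~\cite{EW20}. Lampis and Vasilakis~\cite{LV26} obtained a $k^{\Oh{k^2}}$ bound for \textsc{Capacitated Vertex Cover} and the vertex integrity by $n$-fold programming. Guessing the activation times on a modulator is taken from~\cite{BMP22,KSS}. The sources of our gadgets are credited in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. For parameterized complexity and treewidth see~\cite{Cygan15}, and for treedepth see~\cite{NO12}. A parameter $p$ \emph{bounds} a parameter $p'$ if $p'(G)\le\varphi(p(G))$ for some function $\varphi$ and all $G$. The parameter dependence of our algorithms is computable whenever $\varphi$ is.

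\paragraph{Decompositions}
For a node $x$ of a rooted tree decomposition, $\beta(x)$ is its bag. We let $A_x$ be the intersection of $\beta(x)$ with the bag of the parent, and $A_x=\emptyset$ at the root. We let $C_x$ be the set of vertices outside $A_x$ that occur in the subtree of~$x$. All neighbors of $C_x$ lie in $A_x\cup C_x$. We assume that decompositions have polynomially many nodes.

A \emph{tree-partition} is a partition of $V$ into parts indexed by the nodes of a tree, such that every edge lies within a part or joins parts at adjacent nodes. Its width is the size of a largest part, and the \emph{tree-partition width} of $G$ is the least possible width. If it is $k$, then a tree-partition of width $k^{\Oh{1}}$ can be found in polynomial time~\cite{BGJ22}. The \emph{vertex integrity} is the least $k$ such that deleting at most $k$ vertices leaves components with at most $k$ vertices each.

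\paragraph{Obstructions}
A graph $H$ is a \emph{topological minor} of $G$ if $G$ contains a subdivision of~$H$. This can be tested in \FPT time for the parameter $|V(H)|$~\cite{GKMW11}. We use the following graphs of order $q$.
\begin{itemize}
\item The \emph{wall} has vertex set $[q]\times[2q]$, all edges $(i,j)(i,j+1)$, and the edges $(i,j)(i+1,j)$ with $i+j$ even.
\item The \emph{fan} is a path on $q$ vertices together with an apex adjacent to all of them.
\item The \emph{thick path} and the \emph{thick star} arise from the path and the star with $q$ edges by adding, for each edge, $q$ new common neighbors of its ends.
\end{itemize}
The \emph{thick-star number} of $G$ is the largest order of a thick star that is a topological minor of~$G$, or $0$ if there is none. The \emph{Haj\'os number} is the largest order of a clique that is a topological minor of~$G$. A class $\mathcal G$ \emph{contains} a family of graphs if every member of the family is a topological minor of some graph in~$\mathcal G$.

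\begin{proposition}\label{prop:obs}
A class of graphs has
\begin{enumerate}
\item unbounded treedepth if and only if it contains the paths~\cite{NO12};
\item unbounded treewidth if and only if it contains the walls~\cite{RS86};
\item unbounded tree-partition width if and only if it contains the walls, the fans, the thick paths, or the thick stars~\cite{DO96}.
\end{enumerate}
\end{proposition}

Thick paths and stars are usually defined without the original edges. This makes no difference here, as either version of order $q$ is a topological minor of the other version of order $q+1$.

The strong product $F\boxtimes K_t$ replaces each vertex of $F$ by a clique of size $t$ and each edge by a complete bipartite graph. We call its subgraphs \emph{$t$-blow-ups} of~$F$. Equivalently, the vertices of a $t$-blow-up can be placed on the vertices of the \emph{host} $F$, at most $t$ on each, so that adjacent vertices get equal or adjacent places.

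\begin{definition}
A computable graph parameter $p$ is \emph{robust} if there is a computable nondecreasing function $\gamma$ such that $p(H)\le\gamma(p(G),t)$ whenever $H$ is a topological minor of $G\boxtimes K_t$.
\end{definition}

We need two further tools.

\begin{proposition}[Steinitz lemma~\cite{GS80}]\label{prop:steinitz}
Vectors in $[-L,L]^h$ with sum zero can be ordered so that all prefix sums lie in $[-hL,hL]^h$.
\end{proposition}

\begin{proposition}[\cite{DKT13,GKS17}]\label{prop:fo}
Deciding whether a graph with unary predicates satisfies a first-order sentence is \FPT for the Haj\'os number and the length of the sentence combined.
\end{proposition}

\section{Basic Observations}

If $S_a=\emptyset$, $S_b=V$, and $f_1=f_2=f$, then \OTSS asks for at most $B$ seeds that activate all vertices within $\fin$ rounds of the one-opinion process. All our hard instances have this form. We also use the known bounds on the length of the process.

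\begin{lemma}[{\cite[Lemmas~2 and~8]{KSS}}]\label{lem:rounds}
If $G$ has treedepth at most $d$, we may replace $\fin$ by $\min\{\fin,3^d\}$. If deleting $k$ vertices leaves components of size at most $q$, we may replace $\fin$ by $\min\{\fin,(2q+1)(2k+1)\}$.
\end{lemma}

\paragraph{Schedules and Tests}
A \emph{schedule} of an agent $v$ is a pair
\[
(r_a(v),r_b(v))\in\{0,\dots,\fin\}^2\cup\{(\infty,\infty)\}
\]
with $r_c(v)=0$ whenever $v\in S_c$. Its \emph{cost} is the number of opinions $c$ with $r_c(v)=0$ and $v\notin S_c$. Given schedules of the neighbors of $v$, let $n_c^i$ count the neighbors $u$ with $r_c(u)\le i$. As in~\cite[Section~4.2]{KSS}, we verify a schedule by a few inequalities, which we call its \emph{tests}. The schedule $(\infty,\infty)$ has the tests $n_a^{\fin}<f_1(v)$ and $n_b^{\fin}<f_1(v)$. Otherwise, name the opinions $c,d$ so that $s=r_c(v)\le t=r_d(v)$. The tests are as follows.
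\begin{enumerate}
\item If $s\ge2$: $n_c^{s-2}<f_1(v)$ and $n_d^{s-2}<f_1(v)$.
\item If $s\ge1$: $n_c^{s-1}\ge f_1(v)$, and also $n_d^{s-1}\ge f_1(v)$ if $t=s$, or $n_d^{s-1}<f_1(v)$ if $t>s$.
\item If $t>s$: $n_d^{t-1}\ge f_2(v)$, and also $n_d^{t-2}<f_2(v)$ if $t\ge s+2$.
\end{enumerate}
Thus every agent has at most six tests.

\begin{lemma}\label{lem:sched}
An instance has a solution if and only if the agents have schedules of total cost at most $B$ that pass all tests. Moreover, once the schedules of the neighbors of $v$ are fixed, at most one schedule of $v$ has cost zero and passes its tests.
\end{lemma}
\begin{proof}
Let $v$ start with the opinions $c$ that have $r_c(v)=0$. Apply the activation rule to $v$ for $\fin+1$ rounds, while her neighbors follow their schedules. The numbers $n_c^i$ are nondecreasing in~$i$. Hence the first group of tests says that $v$ has no opinion before round $s$, the second says which opinions she gains in round $s$, and the third says that the remaining opinion arrives in round~$t$. The tests of $(\infty,\infty)$ say that she gains nothing. So the tests hold exactly if $v$ follows her schedule. This proves the second claim, and shows that the activation rounds of a solution pass all tests.

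Conversely, given schedules that pass, let $T_c=\{v\notin S_c: r_c(v)=0\}$. Induction on $i\le\fin+1$ gives $P^i_c=\{v:r_c(v)\le i\}$, so $T_a,T_b$ is a solution.
\end{proof}

\paragraph{A Selection Problem}
We combine partial solutions by solving the following problem. We are given $N$ nonempty lists of \emph{options}, each option having a vector in $\{0,\dots,L\}^m$ and a nonnegative integer cost, where $L\ge1$. We are also given nonempty integer intervals $I_1,\dots,I_m\subseteq\N$. A \emph{choice} takes one option from each list. It is \emph{feasible} if the sum of its vectors lies in $I_1\times\dots\times I_m$. We seek a cheapest feasible choice. Exactly $h$ coordinates are declared \emph{heavy}. For each other, \emph{light}, coordinate $j$, we require that $I_j\subseteq[0,L]$ or that $I_j=[l,\infty)$ with $l\le L$. In the next two lemmas, running times omit a polynomial in $L$ and the input size.

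\begin{lemma}\label{lem:near}
Given a choice $x^0$ and an integer $s$, suppose that some feasible choice differs from $x^0$ in at most $s$ lists. In time $(L+2)^m(2sL+1)^h$ we can find a feasible choice that is at least as cheap as every such choice.
\end{lemma}
\begin{proof}
Process the lists in order. A state records the partial sum in each light coordinate, truncated at $L+1$. In each heavy coordinate, it records the difference from the partial sum of $x^0$. Discard states with a difference outside $[-sL,sL]$, and keep a cheapest partial choice for every other state. The final state determines feasibility, and a choice within distance $s$ of $x^0$ never visits a discarded state.
\end{proof}

\begin{lemma}\label{lem:select}
The selection problem can be solved in time $(L+1)^{\Oh{m}}(mL+1)^{\Oh{h^2}}$.
\end{lemma}
\begin{proof}
For $h=0$, apply Lemma~\ref{lem:near} with $s=N$. Let $h\ge1$, and assume that the instance is feasible; if any step below fails, we report that it is not. For heavy $j$, write $I_j\cap[0,NL]=[l_j,b_j]$. Add $b_j-l_j$ lists, each with two free options whose vectors are zero and the $j$-th unit vector. We may now demand that the heavy part of the sum be exactly $b=(b_j)_j$.

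Call an option \emph{quiet} if it is zero in every light coordinate whose interval is bounded. Let $E_0$ be the set of lists with no quiet option. Consider the linear program that takes a convex combination of quiet options from each list outside $E_0$, requires the heavy part of the sum to be within $mL^2$ of $b$ in the maximum norm, and minimizes the cost.

Fix an optimal choice $X$. There is a set $E\supseteq E_0$ of at most $mL$ lists such that $X$ is quiet outside $E$, and the options of $X$ in $E$ alone reach the lower end of every light interval. Indeed, each light coordinate calls for at most $L$ lists. Dropping $E_0$ and changing $X$ on $E\setminus E_0$ shows that the linear program is feasible. Compute an optimal vertex $y$. Apart from nonnegativity and one equation per list, there are only $h$ two-sided constraints. So $y$ is fractional in at most $h$ lists.

Let $J$ be the set of lists outside $E$ in which $y$ is integral. Among the optimal choices that agree with $X$ on $E$ and are quiet outside $E$, take one that differs from $y$ on a smallest set $D\subseteq J$ of lists in $J$, and call it $X$ again. For $i\in D$, let $u_i\in[-L,L]^h$ be the heavy part of $X_i-y_i$.

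No nonempty $D'\subseteq D$ has $\sum_{i\in D'}u_i=0$. Otherwise, exchanging the options of $X$ and $y$ on $D'$ keeps both feasible. The optimality of $y$ shows that this does not make $X$ more expensive, contrary to the minimality of~$D$.

At most $mL+h$ lists lie outside $J$, so
\[
\Big\|\sum_{i\in D}u_i\Big\|_\infty\le mL^2+(mL+h)L\le3mL^2.
\]
Append $3mL$ equal vectors that cancel this sum, order all vectors by Proposition~\ref{prop:steinitz}, and remove the appended ones. The prefix sums of the $u_i$ now have norm at most $hL+3mL^2\le4mL^2$. They are distinct integer vectors, so $|D|<(8mL^2+1)^h$. Let $x^0$ be any choice that agrees with $y$ wherever $y$ is integral. We finish by Lemma~\ref{lem:near} with $s=(8mL^2+1)^h+mL+h$.
\end{proof}

\section{Positive Results}

\subsection{Vertex Cover}

\begin{theorem}\label{thm:vc}
\OTSS can be solved in time $2^{\Oh{k\log k}}n^{\Oh{1}}$ on graphs with vertex cover number~$k$.
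\end{theorem}
\begin{proof}
Compute a vertex cover $U$ of size $k$. We first bound the budget as in~\cite{KSS}. An agent $v$ that lies in exactly one of $S_a,S_b$ and has $f_2(v)>\deg(v)$ must be seeded with the other opinion. We do so for all such agents and reduce $B$ accordingly, rejecting if it becomes negative. If now $B\ge2k$, we give both opinions to all of $U$. After one round, every other agent holds both opinions or none, and nothing changes later. So assume $B<2k$.

By Lemma~\ref{lem:rounds}, we may assume $\fin\le6k+3$. Try all $2^{\Oh{k\log k}}$ assignments of schedules to~$U$. For $v\notin U$, list the schedules that pass the tests of $v$; they depend only on the schedules in~$U$. If a list is empty, discard the assignment. The vector of an option records which tests of agents in $U$ count~$v$. These tests become interval constraints on the sum, so we obtain a selection problem with $L=1$ and at most $6k$ coordinates. Declare all of them heavy.

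Let $x^0$ take a cheapest option from each list. By Lemma~\ref{lem:sched}, each list has at most one option of cost zero. Hence a choice of cost at most $B$ differs from $x^0$ in fewer than $2k$ lists. Lemma~\ref{lem:near} decides in time $2^{\Oh{k\log k}}n^{\Oh{1}}$ whether some feasible choice fits in the budget that remains after paying for~$U$.
\end{proof}

\subsection{Treewidth, Number of Rounds, and Load}

\begin{definition}
Let $L\ge1$. An agent is \emph{heavy} if one of her thresholds exceeds $L$. A rooted tree decomposition has \emph{load at most $L$} if, for every node $x$, each heavy agent in $A_x$ has at most $L$ neighbors in $C_x$.
\end{definition}

A heavy agent may have any degree, because a node may have any number of children. For this reason we do not pass to a nice tree decomposition.

\begin{theorem}\label{thm:load}
Suppose that we are given a rooted tree decomposition of width $w\ge1$ and load at most $L$, with at most $h$ heavy agents in each bag. Then \OTSS can be solved in time $(\fin L+1)^{\Oh{w}}(wL+1)^{\Oh{h^2}}n^{\Oh{1}}$, and \TSS in time $(wL+1)^{\Oh{w+h^2}}n^{\Oh{1}}$.
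\end{theorem}
\begin{proof}
We treat both problems together. For \OTSS, a \emph{pattern} on a set $Y$ of agents is a schedule for each of them. For \TSS, it is a linear order of $Y$ together with a subset of seeds, each of cost one. Every other agent $v$ then has one test: at least $f(v)$ of her neighbors precede her. In both cases the following holds.
\begin{enumerate}
\item The least sufficient budget is the least cost of a pattern on $V$ that passes all tests.
\item The cost and the tests of $v$ depend only on the restriction of the pattern to $\{v\}$. Each test compares a number of neighbors with a threshold of $v$. Whether it counts a neighbor $u$ depends only on the restriction to $\{u,v\}$.
\item Two patterns that agree on the intersection of their domains have a common extension.
\end{enumerate}
For \OTSS, the first property is Lemma~\ref{lem:sched}. For \TSS, order the agents by activation time in one direction, and use induction along the order in the other.

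\emph{The table.} Let $\pi$ be a pattern on $A_x$, and let $z$ assign a number $z_\tau\in\{0,\dots,L\}$ to every test $\tau$ of every agent in $A_x$. Consider the extensions of $\pi$ to $A_x\cup C_x$ in which all agents of $C_x$ pass their tests and, for each of these tests $\tau$,
\[
z_\tau=\min\{L,\ \text{the number of agents of $C_x$ counted by }\tau\}.
\]
Let $\DP_x[\pi,z]$ be the least total cost of $C_x$ in such an extension, or $\infty$ if there is none. The single entry at the root is the optimum.

\emph{The recurrence.} The set $C_x$ is the disjoint union of $\beta(x)\setminus A_x$ and the sets $C_y$ for the children $y$ of~$x$. To compute $\DP_x[\pi,z]$, try all extensions $\pi'$ of $\pi$ to $\beta(x)$. Create a coordinate for each test of each agent in $\beta(x)$. For each child $y$, create a list whose options are the vectors $z^y$, padded with zeros, with finite cost $\DP_y[\pi'|_{A_y},z^y]$. The padding is correct, since agents of $\beta(x)\setminus A_y$ have no neighbors in $C_y$. Write $\Sigma_\tau=\sum_y z^y_\tau$. For a test $\tau$ of an agent $v$, we impose one constraint.
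\begin{itemize}
\item If $v\in A_x$, let $d_\tau$ be the number of agents of $\beta(x)\setminus A_x$ counted by $\tau$. We require $\min\{L,d_\tau+\Sigma_\tau\}=z_\tau$.
\item If $v\notin A_x$, let $d_\tau$ be the number of agents of $\beta(x)$ counted by $\tau$. We require that $d_\tau+\Sigma_\tau$ satisfies the inequality of~$\tau$.
\end{itemize}
Truncating the summands at $L$ does not affect a constraint of the first kind. It does not affect one of the second kind when the thresholds of $v$ are at most~$L$. When $v$ is heavy, the load bound means that no summand was truncated. So the constraints are equivalent to the same constraints on the true counts.

Every extension considered in $\DP_x[\pi,z]$ therefore restricts to some $\pi'$ and a feasible choice. Conversely, the extensions behind a feasible choice can be merged with $\pi'$, one child at a time, by the third property. Hence $\DP_x[\pi,z]$ is the minimum, over $\pi'$, of the cost of $\beta(x)\setminus A_x$ plus the optimum of the selection problem. An empty list or an unsatisfiable constraint gives the value~$\infty$.

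\emph{Running time.} Each constraint restricts $\Sigma_\tau$ to an interval. The interval qualifies as light unless $v$ is heavy and $v\notin A_x$. Thus Lemma~\ref{lem:select} applies with at most $6(w+1)$ coordinates, of which at most $6h$ are heavy. There are at most $(L+1)^{6(w+1)}$ vectors $z$. A bag has at most $(\fin+2)^{2(w+1)}$ patterns for \OTSS and at most $2^{w+1}(w+1)!$ for \TSS. The bounds follow.
\end{proof}

\subsection{Tree-Partition Width and Vertex Integrity}

\begin{corollary}\label{cor:tpw}
Given a tree-partition of width $k$, \OTSS can be solved in time $(\fin+1)^{\Oh{k}}(k+1)^{\Oh{k^2}}n^{\Oh{1}}$, and \TSS in time $(k+1)^{\Oh{k^2}}n^{\Oh{1}}$. Consequently, for arbitrary thresholds, the tree-partition width makes \TSS \FPT, and it makes \OTSS \FPT when combined with either $\fin$ or the treedepth.
\end{corollary}
\begin{proof}
Root the tree, and let $\beta(x)$ be the union of the parts at $x$ and at its parent. This is a tree decomposition of width less than $2k$, in which $A_x$ is the part at the parent. All neighbors of $A_x$ in $C_x$ lie in the part at $x$. So the load is at most $k$, whatever the thresholds are, and Theorem~\ref{thm:load} applies.

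A suitable tree-partition is found by~\cite{BGJ22}. If the treedepth is $d$, then the height of a depth-first search forest is between $d$ and $2^d$~\cite{NO12}, and Lemma~\ref{lem:rounds} bounds $\fin$.
\end{proof}

The last combination is strictly more general than the vertex integrity, which is unbounded already on trees of height two.

\begin{corollary}\label{cor:vi}
Both \OTSS and \TSS can be solved in time $k^{\Oh{k^2}}n^{\Oh{1}}$, where $k\ge2$ is the vertex integrity or the $3$-path vertex cover number.
\end{corollary}
\begin{proof}
In both cases, deleting some set $U$ of at most $k$ vertices leaves components of size at most~$k$. We find $U$ by branching on connected sets of $k+1$ vertices. Together with the components, it forms a tree-partition of width at most $k$ whose tree is a star. By Lemma~\ref{lem:rounds}, we may assume $\fin\le(2k+1)^2$.
\end{proof}

\subsection{Budget and Number of Rounds}

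With a small budget, the treewidth need not be bounded. If thick stars are excluded, the thresholds need not be bounded either. The reason is that a seed can then sway many neighbors of an agent only through a few intermediaries.

\begin{theorem}\label{thm:budget}
\OTSS is \FPT when parameterized by
\begin{enumerate}
\item the Haj\'os number, $\fin$, $B$, and $\fmax$; or
\item the thick-star number, $\fin$, and $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, represent $S_a$, $S_b$, and the threshold values by unary predicates. By induction on $i$, membership in $P_c^i$ is expressed by a first-order formula that has the additional seeds as free variables. Quantify at most $B$ seeds, state the condition on rounds $\fin$ and $\fin+1$, and apply Proposition~\ref{prop:fo}.

For the second part, compute the least $q$ such that the thick star of order $q$ is not a topological minor of $G$. The Haj\'os number is bounded in terms of $q$, so Proposition~\ref{prop:fo} is available. Let $r=(q+1)^2(\fin+1)+1$. Call two agents \emph{partners} if they are joined by $r$ internally disjoint paths, each with at most $\fin+1$ edges. This relation is first-order definable, and hence we can compute it. Let $Y(v)$ consist of $v$ and her partners.

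\emph{Every set $Y(v)$ has size at most $q$.} Suppose that $v$ has partners $u_1,\dots,u_q$. For each $u_j$, greedily pick $q+1$ of her $r$ paths to $v$, keeping their interiors disjoint from $u_1,\dots,u_q$ and from the paths picked before. At each step, at most $q+q(q+1)\fin+1<r$ paths are unavailable. We obtain a subdivision of the thick star of order $q$, a contradiction. In particular, we can greedily color the agents with $q^2$ colors so that no color repeats within any $Y(v)$.

\emph{For $x\notin Y(v)$, at most $r^{\fin}$ neighbors of $v$ lie within distance $\fin$ of $x$ in $G-Y(v)$.} Take the union of the paths from $x$ to these neighbors in a breadth-first search tree of $G-Y(v)$. A vertex with $r$ children in this union would be a partner of~$v$. So the union has at most $\sum_{i\le\fin}(r-1)^i\le r^{\fin}$ vertices.

\emph{Modified runs.} Let $s=\max\{B,q\}$. In a \emph{modified run}, each of at most $s$ distinct agents is given a \emph{mode}. She either receives some additional opinions in round $0$ and then obeys the activation rule, or she ignores the rule and gains the opinions in prescribed rounds from $\{0,\dots,\fin,\infty\}$. All other agents behave as in the process without additional seeds.

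Let $\mu$ assign a pair of such rounds to each color. Let $R(v,\mu)$ be the run in which every agent of $Y(v)$ follows the pair assigned to her color, and nobody else is modified. Put $D=sr^{\fin}$. For every $\mu$, round $i\le\fin$, opinion $c$, index $j\in\{1,2\}$, and integer $e\in[-D,D]$, introduce the unary predicate
\begin{equation}\label{eq:pred}
\text{``in round $i$ of $R(v,\mu)$, at least $f_j(v)+e$ neighbors of $v$ hold $c$''.}
\end{equation}
The number of these predicates is bounded in the parameter, and we compute them by simulation. We also add predicates for $S_a$, $S_b$, and the colors.

\emph{The formulas.} By induction on $i\le\fin+1$, we build, for every tuple of modes and every opinion $c$, a formula saying that $u$ holds $c$ in round $i$ of the run that modifies the agents $\bar x$. Its free variables are $u$ and $\bar x$. The case $i=0$ is immediate. To pass from $i$ to $i+1$, it suffices to express that at least $f_j(v)$ neighbors of $v$ hold $c$ in round $i$ of a modified run~$R$.

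Let $\mu$ record the rounds in which the agents of $Y(v)$ gain their opinions in $R$, with rounds after $i$ replaced by $\infty$. Put $R'=R(v,\mu)$. Up to round $i$, the two runs agree on $Y(v)$. By induction on the round, they also agree on every other agent that is not within distance $i$, in $G-Y(v)$, of an agent modified in~$R$. So they differ on at most $D$ neighbors of~$v$. Let $e^+$ count the neighbors that hold $c$ in round $i$ of $R$ but not of $R'$, and let $e^-$ count those for which the reverse is true. The desired condition is exactly the predicate~\eqref{eq:pred} with $e=e^--e^+$.

This is first-order expressible. We quantify the at most $q$ agents of $Y(v)$, and take a disjunction over their colors, over $\mu$, and over $e^+,e^-\in\{0,\dots,D\}$. The values of $\mu$, $e^+$, and $e^-$ are verified by the formulas for rounds at most $i$. These apply to $R'$ as well, since it modifies at most $s$ agents.

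Finally, adding at most $B$ seeds gives a modified run. We quantify the seeds and conclude as in the first part.
\end{proof}

\section{Hardness Results}\label{sec:hard}

We prove hardness on blow-ups of each obstruction. We describe one-opinion instances, and call an agent \emph{active} once she holds the opinion. We repeatedly use the following fact: if an unseeded agent has threshold equal to her degree, then she becomes active strictly later than each of her neighbors.

\paragraph{Vector Sums}
Two of our reductions start from the unary multidimensional subset sum problem; see~\cite{GOR21}. We use the following instances. Take an instance of the \Wh problem \textsc{Multicolored Clique}~\cite{Cygan15} with $k\ge2$ classes, and number the vertices of each class by $\iota(v)\in[n]$. Every vertex and every edge between two classes becomes an \emph{item}. The items form $g=k+\binom k2$ \emph{groups}, one for each class and one for each pair of classes. We may assume that no group is empty.

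Each group has a coordinate with target $1$, in which its own items have entry $1$. Each ordered pair $(i,j)$ of distinct classes has a coordinate with target~$n$. In it, a vertex $v$ of class $i$ has entry $\iota(v)$, and an edge between $v$ and class $j$ has entry $n-\iota(v)$. All other entries are zero.

We obtain nonzero vectors $a_1,\dots,a_N\in\{0,\dots,n\}^d$ and a target $b\in[n]^d$, with $d=\Oh{k^2}$. A set of items has sum $b$ exactly if it consists of the vertices and edges of a multicolored clique. In particular, such a set takes one item from each group.

\subsection{Constant Number of Rounds}

A \emph{cardinality system} consists of Boolean variables and constraints of the form ``at least $r$ of these literals are true''. A clause is such a constraint. An equation whose coefficients are $\pm1$ amounts to two of them. A \emph{$t$-layout} in a host $F$ places the variables and constraints on vertices of $F$, at most $t$ on each, so that every constraint is at or next to the place of each of its variables.

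\begin{lemma}\label{lem:card}
From a cardinality system with a $t$-layout in $F$, we can build in polynomial time a \TSS instance on a $2t$-blow-up of $F$ with the following properties. If the system is satisfiable, then some solution activates everybody in two rounds. If it is not, then there is no solution with any number of rounds.
\end{lemma}
\begin{proof}
For each variable, create two adjacent agents for its literals. For each constraint, create an agent with threshold $r$ that is adjacent to its literals. The threshold of each literal is its degree, and $B$ is the number of variables.

Seeding the true literals of a satisfying assignment activates the constraints in round~$1$ and the other literals in round~$2$. Conversely, every solution seeds one of the two literals of each variable, as otherwise neither becomes active. This exhausts the budget. An unseeded literal becomes active only after the constraints that contain it. So every constraint is satisfied by the seeded literals.
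\end{proof}

\begin{theorem}\label{thm:const}
The following holds for \OTSS with $\fin=2$, and also for \TSS.
\begin{enumerate}
\item For some constant $t$, the problem is \textsf{NP}-hard on $t$-blow-ups of walls, with thresholds bounded by a constant.
\item The problem is \Wh for the parameter $t$ on $t$-blow-ups of fans, and also on $t$-blow-ups of thick paths.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:card}, it suffices to lay out suitable systems.

\emph{Walls.} Take a \textsc{3-SAT} formula with at most $q$ variables and at most $q$ clauses. In the wall of order $q$, let row $i$ consist of the vertices $(i,j)$, and let column $c$ consist of those with $j\in\{2c-1,2c\}$. Rows and columns are connected, and each row meets each column. Put a copy of the $i$-th variable on every vertex of row $i$, and on every vertex of column $c$ whenever clause $c$ contains this variable. Equate copies on adjacent vertices, placing the equation at either end. Place clause $c$ at $(1,2c)$, using the copies there. Each vertex receives at most four copies and a bounded number of constraints. The resulting graph has bounded degree, and so the thresholds are bounded.

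\emph{Fans.} Take a vector-sum instance, with a variable $x_i$ for item $i$. Give item $i$ its own subpath with $\|a_i\|_1$ vertices. Put a copy of $x_i$ on each of them, and equate consecutive copies. Assign $a_{ij}$ of these copies to coordinate~$j$. At the apex, require for each $j$ that exactly $b_j$ of the copies assigned to $j$ are true. This is a $(2d+3)$-layout, and the system is satisfiable exactly if some items sum to~$b$.

\emph{Thick paths.} We pass partial sums along the path in unary, as in the flow reductions of~\cite{BCW22}. Let $q=\max\{N+1,n\}$. Let $u_0,\dots,u_q$ be the underlying path, and let $M_i$ be the set of $q$ added common neighbors of $u_{i-1}$ and $u_i$. For $i\le N$, put $x_i$ on $u_i$ and a copy of $x_i$ on every vertex of $M_i$, together with the equation that ties the copy to $x_i$. For $i\le N+1$ and $j\in[d]$, put one more variable on each vertex of $M_i$, and let $Y_{ij}$ be the sum of these $q$ variables. For each $j$, require
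\[
Y_{1j}=0\ \text{ at }u_0,\qquad
Y_{i+1,j}=Y_{ij}+a_{ij}x_i\ \text{ at }u_i\ (i\in[N]),\qquad
Y_{N+1,j}=b_j\ \text{ at }u_{N+1}.
\]
Here $a_{ij}x_i$ is written as a sum of $a_{ij}$ distinct copies in $M_i$. This is a $(2d+3)$-layout. The equations imply $\sum_ia_ix_i=b$. Conversely, the partial sums of a solution lie between $0$ and $q$, so they can be represented by the $Y_{ij}$.
\end{proof}

The next construction is essentially that of Ben-Zwi et al.~\cite{BHLN11}; see also~\cite[Theorem~7]{KSS}. We include it to exhibit its host.

\begin{theorem}\label{thm:star}
Both \OTSS with $\fin=4$ and \TSS are \Wh for the parameter $t+B$ on $t$-blow-ups of thick stars.
\end{theorem}
\begin{proof}
Take a vector-sum instance. Append $n\mathbf 1-a_i$ to each $a_i$, and append $gn\mathbf 1-b$ to $b$. A selection of one item per group has the original sum $b$ exactly if its extended sum is at least the extended target in all $2d$ coordinates. We keep the notation $a_i,b$ for the extended vectors.

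Create an agent for each item. For each group, add two \emph{guards} of threshold $1$, adjacent to all its items. For each coordinate $j$, add a \emph{checker} of threshold $b_j$, and join it to item $i$ through $a_{ij}$ new \emph{connectors} of degree $2$ and threshold $1$. The threshold of each item is its degree, and $B=g$. Place the guards and checkers on the center of a large thick star, the items on distinct leaves of the underlying star, and the connectors on distinct common neighbors. This gives a $(2g+2d)$-blow-up.

Suppose that we seed a valid selection. The guards and the connectors of the seeds are active in round~$1$, the checkers in round~$2$, all connectors in round~$3$, and all items in round~$4$.

Conversely, consider a solution with any number of rounds. If no item of a group is seeded, then both its guards must be. So the solution consists of exactly one item per group. A connector of an unseeded item can be activated only by its checker. Hence every checker reaches its threshold through connectors of seeded items, and the selection is valid.
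\end{proof}

\subsection{Constant Maximum Threshold}

We encode the choice of a vertex by the position of a seed on a long path, as is done for \textsc{$(k,r)$-Center} in~\cite{KLP19}. To fit all checks into a blow-up of a path, we perform them one after another as the activation moves along.

\begin{theorem}\label{thm:path}
\OTSS with $\fmax=2$ is \Wh for the parameter $t+B$ on $t$-blow-ups of paths.
\end{theorem}
\begin{proof}
Take an instance of \textsc{Multicolored Clique} with $k\ge2$ classes. After adding isolated vertices, identify each class with $\{-n,\dots,n\}$, where $n\ge1$. Number the nonadjacent pairs of vertices from different classes by $1,\dots,M$; we may assume $M\ge1$. Let $\Lambda=3n$, $\fin=(M+2)\Lambda+1$, and $B=k$. The graph has three kinds of pieces, and the length of a path is its number of edges.
\begin{itemize}
\item For each class $i$, there is a \emph{track}, a path with vertices $q_i(z)$ for $|z|\le M\Lambda$. A pendant path of length $\fin-n$ is attached to $q_i(0)$.
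\item Su�ppose that pair $s$ consists of vertex $\alpha$ of class $i$ and vertex $\alpha'$ of class $j$. Create a vertex $\tau_s$. Join it to $q_i(s\Lambda)$ and $q_i(-s\Lambda)$ by paths of lengths $\Lambda+1+\alpha$ and $\Lambda+1-\alpha$, respectively. Join it to track $j$ in the same way, using $\alpha'$.
\item There is a \emph{result path} $R$ of length $M\Lambda$. For $s\in[M]$, its vertex $\rho_s$ at distance $(s-1)\Lambda$ from the start is adjacent to $\tau_s$.
\end{itemize}
The vertices $\rho_2,\dots,\rho_M$ have threshold $2$, and all others have threshold~$1$.

\emph{The host.} Place $q_i(z)$ at $|z|$, and the vertex at distance $e$ along a pendant path at~$e$. Place $\tau_s$ at $s\Lambda$, and the vertex at distance $e$ along $R$ at $\Lambda+e$. On a path of length $\ell$ from $\tau_s$ to a track, place the vertex at distance $e$ at $s\Lambda+\min\{e,\ell-e\}$. This is less than $(s+1)\Lambda$, since $\ell\le4n+1$. Adjacent vertices get places that differ by at most one, and each place is used at most $3k+9$ times.

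\emph{The seeds.} The free end of the $i$-th pendant path must be within distance $\fin$ of a seed. So there is a seed on this path or at some $q_i(x_i)$ with $|x_i|\le n$. These $k$ regions are disjoint, and thus they exhaust the budget. Moving a seed from a pendant path to $q_i(0)$ delays no vertex outside that path, and the path is still activated in time. Hence we may assume that the seeds are $q_1(x_1),\dots,q_k(x_k)$ with all $|x_i|\le n$.

\emph{The activation times.} Write $\theta(v)$ for the round in which $v$ becomes active. The threshold of each vertex of $R$ equals the number of its neighbors other than its successor on~$R$. By backward induction along $R$, each vertex of $R$ becomes active exactly one round after the last of those neighbors. So $R$ does not influence the rest of the graph, where $\theta$ is the distance from the seeds in $G-R$.

A route between track vertices through some $\tau_s$ spends at least $4n+2$ edges without changing $|z|$. Reaching $q_i(\pm s\Lambda)$ in this way takes more than $s\Lambda+n$ steps. Therefore $\theta(q_i(\pm s\Lambda))=s\Lambda\mp x_i$, and
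\[
\theta(\tau_s)=(s+1)\Lambda+1-\max\{|x_i-\alpha|,\,|x_j-\alpha'|\}.
\]
All vertices outside $R$ are active by round $\fin$: the pendant paths by their length, and the others by round $M\Lambda+5n+1$. The last vertex of $R$ becomes active in round
\[
\max_{s\in[M]}\big(\theta(\tau_s)+1+(M+1-s)\Lambda\big).
\]
This is at most $\fin$ exactly if $\theta(\tau_s)\le(s+1)\Lambda$ for all $s$. That is the case exactly if $x_1,\dots,x_k$ contain none of the $M$ pairs, that is, if they form a clique.
\end{proof}

\section{The Classification}

\begin{theorem}\label{thm:class}
Let $p$ be a robust graph parameter, and let $Q\subseteq\{\fin,\fmax,B\}$. If $p$ bounds the parameters listed for $Q$ in Table~\ref{tab:class}, then \OTSS is \FPT for $p$ and $Q$ combined. Otherwise, it is \Wh. Moreover, \TSS is \FPT for $p$ if $p$ bounds the tree-partition width, and \Wh otherwise.
\end{theorem}
\begin{proof}
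The algorithms for rows 1 and 3 and for \TSS are given by Corollary~\ref{cor:tpw}. Rows 2 and 4 are results of~\cite{KSS}; they also follow from Theorem~\ref{thm:load} and Lemma~\ref{lem:rounds}. Rows 5 and 6 are Theorem~\ref{thm:budget}.

Now suppose that $p$ does not bound a listed parameter. Then this parameter is unbounded on $\mathcal G=\{G:p(G)\le c\}$ for some constant~$c$. We claim that $\mathcal G$ contains one of the families in the last column of the row. For rows 2--4 this is Proposition~\ref{prop:obs}, and for rows 5 and 6 it holds by definition. In row 1, either $\mathcal G$ contains the paths, or it has bounded treedepth and unbounded tree-partition width. In the latter case it contains the thick stars, because walls, fans, and thick paths all have arbitrarily long paths.

By robustness, $p$ is at most $\gamma(c,1)$ on that family, and at most $\gamma(\gamma(c,1),t)$ on its $t$-blow-ups. Hence hardness for the parameter $t$ on these blow-ups gives hardness for~$p$. It remains to check that the parameters in $Q$ are bounded as well.

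For paths, in rows 1 and 2, Theorem~\ref{thm:path} bounds $\fmax$ and $B$. For thick stars, in rows 1, 3, and 5, Theorem~\ref{thm:star} bounds $\fin$ and $B$. For walls, in rows 3 and 4, Theorem~\ref{thm:const} bounds $\fin$ and $\fmax$. For fans and thick paths, in row 3, the same theorem bounds $\fin$. Finally, every graph is a $1$-blow-up of a clique. With $\fin=1$ and all thresholds equal to $1$, the one-opinion problem is \textsc{Dominating Set}, which is \textsf{W[2]}-hard for $B$~\cite{Cygan15}. This settles row~6.

For \TSS, we argue as in row 3, since Theorems~\ref{thm:const} and~\ref{thm:star} hold without a limit on the number of rounds.
\end{proof}

\section{Conclusions}

The bound on thresholds in the treewidth theorem of~\cite{KSS} can be replaced by a bound on the load of the decomposition. Among robust parameters, the tree-partition width is the most general one that permits arbitrary thresholds for a bounded number of rounds. Its combination with the treedepth is the most general one that needs no further assumption.

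Several questions remain. The hardness half of Theorem~\ref{thm:class} does not cover parameters that are not robust. For example, the feedback edge number makes \OTSS \FPT together with $\fin$, but we have not determined its complexity alone. Theorem~\ref{thm:load} takes the decomposition as input. We can compute one in all the applications above, but we do not know how to approximate width and load simultaneously in general. Finally, we do not claim that our exponents are optimal. The term $h^2$ in Theorem~\ref{thm:load} comes only from Lemma~\ref{lem:select}, so any faster algorithm for the selection problem would carry over.

\end{document}
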